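\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}\newcommand{\bA}{\mathbb{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}

\title{A uniform cancellation theorem for algebraic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $L/k$ be a finite Galois extension with group $G$.
We prove that two stably birational $k$-tori of the same dimension
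which split over $L$ become birational after multiplication by an affine
space of dimension $N(G)$, an explicit number depending on $G$ alone.
The same holds for torsors under tori.
Hence Voskresenskii's conjecture, that stably rational tori are rational,
holds for all tori of $k$-rank at least $N(G)$, and these tori are classified
birationally by the dimension and the flabby class.
An appendix treats quasi-split reductive groups
and finite group actions on tori.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{seInt}

Let $k$ be an arbitrary field.
For integral $k$-varieties $X$ and $X'$, write $X\approx X'$ if they are
birationally $k$-equivalent.
They are \emph{stably birationally $k$-equivalent} if
$X\times\bA^a\approx X'\times\bA^b$ for some $a,b\geq 0$,
and $X$ is \emph{stably $k$-rational} if this holds with $X'$ a point.
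Algebraic tori have long served to separate the various notions of
rationality.
Chevalley \cite{Che54} found norm one tori which are unirational and not
rational, and the fields in Swan's negative solution \cite{Swa69} of
Noether's problem are function fields of tori.

The Zariski problem concerns the difference between stable rationality and
rationality.
Beauville, Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{BCTSSD85}
constructed non-rational surfaces $X$ over non-closed fields such that
$X\times\bA^3$ is rational, and Shepherd-Barron \cite{She04} lowered the
number of variables to two.
See Tschinkel and Zhang \cite{TZ26} for further stably rational surfaces.
Whenever a class of varieties has been classified up to stable equivalence,
it thus remains to ask how many variables are needed.

For tori the stable classification is due to Endo and Miyata \cite{EM73},
Voskresenskii \cite{Vos74}, and Colliot-Th\'el\`ene and Sansuc \cite{CTS77}.
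The flabby class $[\widehat{T}]^{fl}$ of the character lattice of $T$ is a
complete invariant (Theorem \ref{th2-1}).
It has been studied for tori of small dimension \cite{HY17} and for many
norm one and multinorm one tori \cite{EM75}, \cite{End11}, \cite{HKO25},
\cite{FHY26}.
For example, let $K/k$ be a non-Galois separable extension of degree
$n\equiv 2\pmod 4$ whose Galois closure has the dihedral group $D_n$ of order
$2n$ as its group.
Hoshi and Yamasaki \cite[Theorem 1.1]{HY24} showed by an explicit resolution
that $R^{(1)}_{K/k}(\bG_m)\times\bA^{n+2}$ is $k$-rational.

Much less has been published on the birational classification itself.
Voskresenskii conjectured that a stably $k$-rational torus is $k$-rational
(see \cite[Section 6.2]{Vos98} and \cite[Remark 2.10]{FHY26}).
This holds in dimension at most $3$ (Voskresenskii \cite{Vos67}, Kunyavskii
\cite{Kun90}), in dimension $4$ with at most ten exceptions (Lemire
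\cite{Lem15}), for the tori of Noether's problem for abelian groups (Lenstra
\cite{Len74}), and for cyclic splitting fields of degree $p^aq^b$ (Klyachko
\cite{Kly88}, see also \cite{FvG16}).
In general, stable rationality of $T$ comes from an exact sequence
$0\to\widehat{T}\to P'\to P\to 0$ with $P$ and $P'$ permutation lattices, and
the classical argument adds $\rk P$ variables.
This number is unbounded even when the splitting field is fixed.
Passing to direct factors of $T$ does not bound it, because a finite group has
indecomposable lattices of arbitrarily large rank unless each of its Sylow
$p$-subgroups is cyclic of order at most $p^2$ (see \cite{Jon63}).

For a finite group $G$, put
\[
\sigma_\nu(G)=\sum_{H}[G:H]^\nu\quad(\nu=1,2),\qquad
N(G)=16\,\sigma_1(G)\,\sigma_2(G),
\]
where $H$ runs over representatives of the conjugacy classes of subgroups of
$G$. Our main theorem says that $N(G)$ variables always suffice, whatever the
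dimension and whatever the stable class.

\begin{theorem}\label{mainth}
Let $L/k$ be a finite Galois extension and $G=\Gal(L/k)$.
Let $X$ and $X'$ be algebraic $k$-tori which split over $L$, or more generally
torsors under such tori. Assume that $\dim X=\dim X'$.
Then the following conditions are equivalent:\\
{\rm (i)} $X$ and $X'$ are stably birationally $k$-equivalent;\\
{\rm (ii)} $X\times\bA^{N(G)}$ and $X'\times\bA^{N(G)}$ are birationally
$k$-equivalent.\\
In particular, $T\times\bA^{N(G)}$ is $k$-rational for every stably
$k$-rational torus $T$ which splits over $L$.
\end{theorem}

Many tori supply these variables themselves, and for them we obtain the
birational classification with no stabilization.
Recall that the \emph{$k$-rank} of $T$ is the dimension of its maximal split
subtorus.

\begin{corollary}\label{cor1}
Let $T$ and $T'$ be algebraic $k$-tori which split over $L$.
Assume that each of them satisfies one of the following conditions:\\
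{\rm (a)} it contains a quasi-trivial subtorus of dimension at least $N(G)$
$($for example, its $k$-rank is at least $N(G))$;\\
{\rm (b)} $G$ is solvable, its character lattice is flabby or coflabby
$($for example, stably permutation$)$, and its dimension is at least
$|G|\,N(G)$.\\
Then $T\approx T'$ if and only if $\dim T=\dim T'$ and
$[\widehat{T}]^{fl}=[\widehat{T'}]^{fl}$.
Moreover, $T$ is $k$-rational if and only if it is stably $k$-rational.
\end{corollary}

In the following sense, Voskresenskii's conjecture is therefore true for almost
all tori with a given splitting field.

\begin{corollary}\label{cor2}
Fix $L/k$. Among the isogeny classes of $k$-tori of dimension at most $d$ which
split over $L$ and contain a stably $k$-rational torus, the proportion of those
in which every stably $k$-rational torus is $k$-rational is $1-O(1/d)$.
\end{corollary}

We do not determine when the factor $\bA^{N(G)}$ can be omitted for tori of
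small $k$-rank. In particular, nothing new is obtained on the rationality of
the torus with character lattice $\bZ[\zeta_{30}]$ (see \cite{Kun07}).
The constant has not been optimized, and for an individual torus an explicit
resolution such as that of \cite{HY24} may need far fewer variables.

The proof regards a stable equivalence as a pair of generating sets of one
$\bZ[G]$-module. Adding or deleting an orbit of generators adds or deletes
variables, so the task is to pass from the first set to the second without ever
holding many more generators than at the start.
We replace the property of generating by a system of inequalities which is
convex in the numbers of generators of each type, and we show that surplus
generators can be deleted while these inequalities are preserved exactly.
Thus no error accumulates, however many steps are taken.

Several ingredients have earlier sources.
The translation into modules uses the arguments of Swan \cite{Swa69}, Endo and
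Miyata \cite{EM73}, Voskresenskii \cite{Vos74} and Lenstra \cite{Len74}.
The form of the theorem and the use of general position are modelled on
cancellation for modules, as in Bass \cite{Bas64} and Eisenbud and Evans
\cite{EE73}.
The inequalities are of the type found in Rado's theorem \cite{Rad42} and in
the theory of non-commutative rank \cite{FR04}.
Reusing a fixed stock of auxiliary variables appears, for powers of a single
torus, in van Dijk and Woodruff \cite{DW04}.

Section \ref{sePre} collects the known facts that we use.
Theorem \ref{mainth} and its two corollaries are proved in Section
\ref{seProof}.
Section \ref{seApp} is an appendix with applications to reductive groups and to
equivariant birational geometry.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sePre}

Fix a finite Galois extension $L/k$ with group $G$.
A \emph{$G$-lattice} is a $\bZ[G]$-module which is free of finite rank over
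$\bZ$. It is \emph{permutation} if it is a direct sum of lattices $\bZ[G/H]$.
Two $G$-lattices are \emph{similar} if they become isomorphic after a
permutation lattice is added to each, and a lattice similar to $0$ is
\emph{stably permutation}.
A $G$-lattice $M$ is \emph{coflabby} if $H^1(H,M)=0$ for all $H\leq G$, and
\emph{flabby} if $\Hom(M,\bZ)$ is coflabby.
Every $M$ embeds in a permutation lattice with flabby cokernel.
The similarity class of this cokernel depends only on $M$ and is the
\emph{flabby class} $[M]^{fl}$ (see \cite{EM75}, \cite{CTS77}).

The functor $T\mapsto\widehat{T}$ is a duality between $k$-tori which split
over $L$ and $G$-lattices. The $k$-rank of $T$ equals $\rk\widehat{T}^G$.
The torus $T$ is \emph{quasi-trivial} if $\widehat{T}$ is permutation.

\begin{theorem}[{Endo and Miyata \cite[Theorem 1.6]{EM73}, Voskresenskii
\cite[Theorem 2]{Vos74}}]\label{th2-1}
Two $k$-tori $T$ and $T'$ which split over $L$ are stably birationally
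$k$-equivalent if and only if $[\widehat{T}]^{fl}=[\widehat{T'}]^{fl}$.
\end{theorem}

To treat tori and torsors together, we call a $G$-module $U$ a \emph{unit
module} if it contains $L^\times$ as a submodule and $U/L^\times$ is a
$G$-lattice. The ring
\[
L[U]=L\otimes_{\bZ[L^\times]}\bZ[U]
\]
is a Laurent polynomial ring over $L$ in any lifts of a basis of $U/L^\times$.
Its group of units is $U$, and $G$ acts on it semilinearly.
Put $X(U)=\Spec L[U]^G$.
By Galois descent, $X(U)_L=\Spec L[U]$, and $X(U)$ is a torsor under the torus
with character lattice $U/L^\times$.
Conversely, let $X$ be a torsor under a torus which splits over $L$.
Then $X_L\simeq\bG_{m,L}^{\dim X}$ by Hilbert's Theorem 90.
Hence $U=\mathcal{O}(X_L)^\times$ is a unit module and $X\simeq X(U)$.

The next two lemmas are classical for tori.
We recall their proofs, which apply equally to torsors.

\begin{lemma}[{cf.\ Endo and Miyata \cite[Proposition 1.10]{EM73}, Lenstra
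\cite[Proposition 1.5]{Len74}}]\label{lem2-2}
Let $U\subset U^+$ be unit modules such that $U^+/U$ is a permutation lattice
of rank $r$. Then $X(U^+)\approx X(U)\times\bA^r$.
\end{lemma}
\begin{proof}
By induction we may assume that $U^+/U=\bZ[G/H]$.
Let $\Omega\subset\Omega^+$ be the fraction fields of $L[U]\subset L[U^+]$.
The group $G$ acts faithfully on $\Omega$ because $L\subset\Omega$.
Let $u\in U^+$ be a lift of the trivial coset.
Then $h\mapsto h(u)/u$ is a cocycle $H\to\Omega^\times$, so by Hilbert's
Theorem 90 there is $a\in\Omega^\times$ such that $au$ is fixed by $H$.
The conjugates $z_1,\ldots,z_r$ of $au$ are algebraically independent over
$\Omega$ and generate $\Omega^+$.
By Galois descent for vector spaces, $\bigoplus_i\Omega z_i$ has an
$\Omega$-basis $t_1,\ldots,t_r$ fixed by $G$.
Therefore $(\Omega^+)^G=\Omega^G(t_1,\ldots,t_r)$.
\end{proof}

\begin{lemma}[{cf.\ Swan \cite{Swa69}, Voskresenskii \cite{Vos74}}]
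\label{lem2-3}
If $X(U)$ and $X(U')$ are stably birationally $k$-equivalent, then there are a
unit module $W$ and embeddings $U\subset W$, $U'\subset W$, equal to the
identity on $L^\times$, such that $W/U$ and $W/U'$ are permutation lattices.
\end{lemma}
\begin{proof}
Some $k$-variety $Z$ is a dense open subvariety of both $X(U)\times\bA^a$ and
$X(U')\times\bA^b$. Put $W=\mathcal{O}(Z_L)^\times$.
The ring $L[U][t_1,\ldots,t_a]$ is factorial with unit group $U$.
Hence the divisor map identifies $W/U$ with the free abelian group on the
finitely many prime divisors of $(X(U)\times\bA^a)_L$ which do not meet $Z_L$.
These divisors are permuted by $G$.
So $W/U$ is permutation and $W$ is a unit module.
The same argument applies to $U'$.
\end{proof}

We shall have to choose an integer vector which is in general position modulo
all primes at once. The large primes are controlled by the following sieve.

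\begin{theorem}[{Ekedahl \cite{Eke91}, Poonen \cite[Lemma 5.1]{Poo03}}]
\label{th2-4}
Let $g_1,g_2\in\bZ[x_1,\ldots,x_r]$ be relatively prime in
$\bQ[x_1,\ldots,x_r]$.
Let $\mathcal{E}_M$ be the set of $\ell\in\bZ^r$ such that $g_1(\ell)$ and
$g_2(\ell)$ are both divisible by some prime $p\geq M$. Then
\[
\lim_{M\to\infty}\ \limsup_{R\to\infty}\
\frac{\#(\mathcal{E}_M\cap[1,R]^r)}{R^r}=0.
\]
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{mainth}}\label{seProof}

The main step is a statement about abelian groups, in which $G$ does not
appear.

Let $I=I_0\sqcup I_1$ be a non-empty finite set.
For $i\in I$, let $A_i$ and $E_i$ be free abelian groups of ranks $n_i\geq0$
and $s_i\geq1$. Let
\[
\varphi:\bigoplus_{i\in I}A_i\otimes E_i\longrightarrow F
\]
be a homomorphism to a finitely generated abelian group, which may have
torsion. Put
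\[
s=\max_{i\in I}s_i,\qquad \Sigma=\sum_{i\in I}s_i,\qquad
c=\sum_{i\in I}s_i^2+3s+2.
\]
These three numbers do not depend on the $n_i$, on $F$ or on $\varphi$.

A \emph{system} is a family $B=(B_i)_{i\in I}$ of subgroups $B_i\subset A_i$
such that each $A_i/B_i$ is torsion-free.
We write $C\subset B$ if $C_i\subset B_i$ for all $i$. Put
\[
Q(B)=\bigoplus_{i\in I}B_i\otimes E_i,\qquad
w(B)=\rk Q(B)=\sum_{i\in I}s_i\rk B_i.
\]
We call $B$ \emph{generating} if $\varphi(Q(B))=F$.
Let $A=(A_i)_{i\in I}$ be the full system.
For $\nu=0,1$, let $A^\nu$ be the system which equals $A_i$ for $i\in I_\nu$
and $0$ for $i\notin I_\nu$.

\begin{proposition}\label{prop3-1}
Assume that $A^0$ and $A^1$ are generating and that $w(A^0)=w(A^1)=w$.
Then there is a finite sequence of generating systems which starts at $A^0$ and
ends at $A^1$, such that of any two consecutive terms one contains the other,
and such that every term $B$ satisfies $w(B)\leq w+2c\Sigma$.
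\end{proposition}

We first introduce the inequalities which will be preserved along the sequence.
The letter $K$ denotes $\bC$ or one of the prime fields $\bF_p$.
It is unrelated to the base field $k$.
A \emph{test over $K$} is a family $Y=(Y_i)_{i\in I}$ of $K$-subspaces
$Y_i\subset\Hom(E_i,K)$.
Each $\xi\in\Hom(F,K)$ gives homomorphisms
\[
\xi_i:A_i\longrightarrow\Hom(E_i,K),\qquad
\xi_i(a)(e)=\xi(\varphi(a\otimes e)).
\]
For a system $B$, a test $Y$ and a vector $m=(m_i)$ of non-negative real
numbers, put
\[
V(B,Y)=\{\xi\in\Hom(F,K)\mid \xi_i(B_i)\subset Y_i\ \text{for all}\ i\},
\qquad m\cdot Y=\sum_{i\in I}m_i\dim_K Y_i.
\]
We call $B$ \emph{$m$-admissible} if
\[
\dim_K V(B,Y)\leq m\cdot Y
\qquad\text{for every $K$ and every test $Y$ over $K$.}
\]

\begin{lemma}\label{lem3-2}
{\rm (i)} An $m$-admissible system is generating.\\
{\rm (ii)} A generating system $B$ is $m$-admissible for $m=(\rk B_i)_{i\in I}$.\\
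{\rm (iii)} If $B$ is $m$-admissible, $B\subset B'$ and $m_i\leq m_i'$ for all
$i$, then $B'$ is $m'$-admissible.\\
{\rm (iv)} For fixed $B$, the set of $m$ for which $B$ is $m$-admissible is
convex.
\end{lemma}
\begin{proof}
(i) The test $Y=0$ gives $\Hom(F/\varphi(Q(B)),\bF_p)=0$ for every $p$.
A finitely generated abelian group with this property is zero.

(ii) Since $B$ is generating, the map
$V(B,Y)\to\bigoplus_i\Hom(B_i,Y_i)$, $\xi\mapsto(\xi_i|_{B_i})_i$, is
injective. Its target has dimension $m\cdot Y$.

Parts (iii) and (iv) are immediate from the definition.
\end{proof}

The next lemma deletes one generator and leaves $m$ unchanged.

\begin{lemma}\label{lem3-3}
Let $m\in\bZ_{\geq0}^I$ and $j\in I$.
Let $C\subset B$ be systems such that $B$ is $m$-admissible.
Assume that one of the following conditions holds:\\
{\rm (i)} $C=0$ and $\rk B_j\geq m_j+c$;\\
{\rm (ii)} $\dim V(C,Y)\leq m\cdot Y+s$ for all tests $Y$, and
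$\rk B_j\geq\rk C_j+c$.\\
Then there is an $m$-admissible system $B'$ with $C\subset B'\subset B$,
$\rk B_j'=\rk B_j-1$ and $B_i'=B_i$ for $i\neq j$.
\end{lemma}
\begin{proof}
The group $B_j/C_j$ is free of some rank $r\geq c$.
Fix a basis of it, so that $\Hom(B_j/C_j,K)=K^r$ and
$\Hom(B_j/C_j,\bZ)=\bZ^r$.
We shall take for $B_j'$ the kernel of a suitable $\ell\in\bZ^r$.

\smallskip
\emph{Step 1: the forms to be avoided.}
Call a test $Y$ \emph{tight} if
\[
\dim V(B,Y)\geq m\cdot Y-s+1.
\]
Let $Y$ be a tight test over $K$ and let $y\in\Hom(E_j,K)\setminus Y_j$.
Let $Y^+$ be the test obtained from $Y$ by replacing $Y_j$ with $Y_j+Ky$, and
put
\[
V^+=V(B,Y^+)\cap V(C,Y).
\]
For $\xi\in V^+$ there is a unique $\ell_\xi\in K^r$ such that
\[
\xi_j(b)\equiv\ell_\xi(b)\,y\pmod{Y_j}\qquad(b\in B_j).
\]
The map $\xi\mapsto\ell_\xi$ is $K$-linear with kernel $V(B,Y)$.
Let $\Lambda(Y,y)\subset K^r$ be its image.

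In case (i), admissibility of $B$ gives
$\dim V^+\leq m\cdot Y^+=m\cdot Y+m_j$.
Since $Y$ is tight, $\dim\Lambda(Y,y)\leq m_j+s-1\leq r-c+s-1$.
In case (ii), we have $\dim V^+\leq\dim V(C,Y)\leq m\cdot Y+s$, and hence
$\dim\Lambda(Y,y)\leq 2s-1\leq r-c+2s-1$.
Put $e=\sum_i s_i^2+s_j$. Since $c\geq e+2s+2$, in both cases we get
\begin{equation}\label{eq1}
\dim\Lambda(Y,y)\leq r-e-3.
\end{equation}
Let $\mathcal{B}(K)\subset K^r$ be the union of $\{0\}$ and of all the
subspaces $\Lambda(Y,y)$, where $Y$ is a tight test over $K$ and $y\notin Y_j$.

\smallskip
\emph{Step 2: the size of $\mathcal{B}(K)$.}
Fix bases of the $E_i$.
Each $Y_i$ is the column space of an $s_i\times s_i$ matrix $M_i$.
Thus the pairs $(Y,y)$ are parametrized, with repetitions, by points
$t=((M_i)_i,y)\in K^e$. By \eqref{eq1},
\begin{equation}\label{eq2}
\#\mathcal{B}(\bF_p)\leq p^{r-3}\qquad\text{for every prime $p$.}
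\end{equation}
Consider the set
\[
Z(K)=\{(t,\ell)\in K^e\times K^r\mid
Y\ \text{is tight},\ y\notin Y_j,\ \ell\in\Lambda(Y,y)\}.
\]
Choose a finite presentation of $F$ and bases of the $B_i$.
Then $\Hom(F,K)$ is the solution space of a linear system with integer
coefficients.
The conditions $\xi_i(b)\in Y_i$ and $\xi_j(b)\equiv\ell(b)y\pmod{Y_j}$, for
basis vectors $b$, are the linear equations $\xi_i(b)=M_iz_b$ and
$\xi_j(b)=M_jz_b+\ell(b)y$ in $\xi$ and auxiliary unknown vectors $z_b$.
So membership in $Z(K)$ is decided by the ranks of finitely many matrices whose
entries are integer polynomials in $(t,\ell)$, the same for every $K$.
It follows that $Z(K)$ is a finite union of sets
\begin{equation}\label{eq3}
\{f_1=\cdots=f_a=0,\ h\neq0\}
\end{equation}
with integer polynomials $f_1,\ldots,f_a,h$ independent of $K$.

By \eqref{eq1}, the constructible set $Z(\bC)$ has dimension at most $r-3$.
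The set $\mathcal{B}(\bC)$ is the union of $\{0\}$ and the projection of
$Z(\bC)$ to $\bC^r$.
Its Zariski closure is therefore defined over $\bQ$ and has codimension at
least $3$.
Choose $g_1\neq0$ in the ideal of this closure and then, by prime avoidance,
choose $g_2$ in the same ideal which is divisible by no irreducible factor of
$g_1$.
Clearing denominators, we obtain $g_1,g_2\in\bZ[x_1,\ldots,x_r]$ which are
relatively prime over $\bQ$ and vanish on $\mathcal{B}(\bC)$.

For each of the sets \eqref{eq3} and for $\nu=1,2$, the Nullstellensatz shows
that some power of $hg_\nu$ lies in the ideal generated by $f_1,\ldots,f_a$
over $\bQ$.
Only finitely many primes occur in the denominators of these identities.
Hence $g_1$ and $g_2$ vanish on $\mathcal{B}(\bF_p)$ for all sufficiently large
$p$, say for $p\geq M_0$.

\smallskip
\emph{Step 3: the choice of $\ell$.}
By Theorem \ref{th2-4}, there is $M\geq M_0$ such that $\mathcal{E}_M$ has
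upper density less than $1/2$ in the cubes $[1,R]^r$.
By \eqref{eq2} and the Chinese remainder theorem, the set of $\ell\in\bZ^r$
whose reduction lies outside $\mathcal{B}(\bF_p)$ for every $p<M$ has density
at least $\prod_p(1-p^{-3})>1/2$.
Choose $\ell$ in this set with $\ell\notin\mathcal{E}_M$.
For $p\geq M$, the reduction of $\ell$ lies outside $\mathcal{B}(\bF_p)$ by
Step 2. Also $\ell\notin\mathcal{B}(\bC)$, since $g_1(\ell)=g_2(\ell)=0$ would
put $\ell$ in $\mathcal{E}_M$. Thus
\begin{equation}\label{eq4}
\text{for every $K$, the image of $\ell$ in $K^r$ is not in $\mathcal{B}(K)$.}
\end{equation}
In particular $\ell$ is non-zero modulo every prime, so there is $b_0\in B_j$
with $\ell(b_0)=1$.
Put $B_j'=\Ker(\ell:B_j\to\bZ)$ and $B_i'=B_i$ for $i\neq j$.
Then $B_j=B_j'\oplus\bZ b_0$, and $B'$ is a system with
$C\subset B'\subset B$.

\smallskip
\emph{Step 4: $B'$ is $m$-admissible.}
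Let $Y$ be any test. The space $V(B,Y)$ is the kernel of
\[
V(B',Y)\longrightarrow\Hom(E_j,K)/Y_j,\qquad\xi\longmapsto\xi_j(b_0).
\]
If $Y$ is not tight, this gives
$\dim V(B',Y)\leq\dim V(B,Y)+s\leq m\cdot Y$.

Let $Y$ be tight, and suppose that $y=\xi_j(b_0)\notin Y_j$ for some
$\xi\in V(B',Y)$.
Then $\xi_j(b)\equiv\ell(b)y\pmod{Y_j}$ for all $b\in B_j$.
Hence $\xi$ lies in the space $V^+$ attached to $(Y,y)$, and $\ell_\xi$ is the
image of $\ell$ in $K^r$. This contradicts \eqref{eq4}.
Therefore $V(B',Y)=V(B,Y)$, which has dimension at most $m\cdot Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop3-1}]
For $\nu=0,1$ put $n^\nu=(\rk A^\nu_i)_{i\in I}$, and for $0\leq t\leq1$ put
$n(t)=(1-t)n^0+tn^1$. Note that $\sum_is_in(t)_i=w$.
By Lemma \ref{lem3-2} (ii)--(iv), the full system $A$ is $m$-admissible
whenever $m\geq n(t)$ coordinatewise for some $t$.

We approximate this segment by a path of integer vectors.
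Take a positive integer $D\geq\max_in_i$.
For $0\leq h\leq D$, let $x^h$ be obtained from $n(h/D)$ by rounding up every
coordinate.
Pass from $x^h$ to $x^{h+1}$ one coordinate at a time, first raising the
coordinates in $I_1$ and then lowering those in $I_0$.
Each coordinate changes by at most $1$.
Every vector $m$ met on the way satisfies $m\geq x^h$ or $m\geq x^{h+1}$, and
also $m_i\leq x^h_i+1\leq n(h/D)_i+2$.
We obtain a path from $n^0$ to $n^1$ in $\bZ^I_{\geq0}$, each step of which
changes one coordinate by $\pm1$, such that for every $m$ on the path
\begin{equation}\label{eq5}
A\ \text{is $m$-admissible}\qquad\text{and}\qquad
\sum_{i\in I}s_im_i\leq w+2\Sigma.
\end{equation}

We build the required sequence while moving along this path.
When we are at $m$, its last term $B$ will satisfy
\begin{equation}\label{eq6}
B\ \text{is $m$-admissible}\qquad\text{and}\qquad
\rk B_i\leq m_i+c-1\quad(i\in I).
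\end{equation}
At $m=n^0$ this holds for $B=A^0$ by Lemma \ref{lem3-2} (ii).
Let $m'$ be the vector which follows $m$.
If $m'$ is obtained by raising a coordinate, then $B$ still satisfies
\eqref{eq6} for $m'$, and we add no term.

Suppose that $m'$ is obtained by lowering a coordinate. Then
\[
\dim V(B,Y)\leq m\cdot Y\leq m'\cdot Y+s
\]
for every test $Y$.
Start with the $m'$-admissible system $A$ and apply Lemma \ref{lem3-3} (ii)
repeatedly, with the vector $m'$ and with $B$ in the role of $C$, until no
index $j$ satisfies its rank hypothesis.
We obtain an $m'$-admissible system $B^+\supset B$ with
\[
\rk B_i^+\leq\rk B_i+c-1\leq m_i+2c-2\qquad(i\in I).
\]
By \eqref{eq5}, $w(B^+)\leq w+2c\Sigma$.
Next apply Lemma \ref{lem3-3} (i) repeatedly to $B^+$, again with $m'$.
This gives an $m'$-admissible system $B'\subset B^+$ with
$\rk B_i'\leq m_i'+c-1$ for all $i$.
We append only the two terms $B^+$ and $B'$ to the sequence.
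They are generating by Lemma \ref{lem3-2} (i), we have
$B\subset B^+\supset B'$, and $B'$ satisfies \eqref{eq6} for $m'$.

At the end of the path $m=n^1$, so the last term $B$ has $\rk B_i\leq c-1$ for
$i\in I_0$.
Let $B^+_i=B_i$ for $i\in I_0$ and $B^+_i=A_i$ for $i\in I_1$.
Then $B\subset B^+\supset A^1$ and $w(B^+)\leq w+c\Sigma$.
Appending $B^+$ and $A^1$ completes the sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
Clearly (ii) implies (i). Assume (i).
If $G=\{1\}$, then $X\simeq X'$, so we assume that $|G|\geq2$.
Write $X=X(U)$ and $X'=X(U')$, and take $W$ as in Lemma \ref{lem2-3}.
The permutation lattices $P=W/U$ and $P'=W/U'$ have the same rank $w$, because
$\dim X=\dim X'$. Define $F$ and $\varphi$ by the exact sequence
\[
W\xrightarrow{\ \pi\ }P\oplus P'\xrightarrow{\ \varphi\ }F\longrightarrow0,
\]
where $\pi$ is given by the two quotient maps.
Each of these maps is surjective, and hence $\varphi(P)=\varphi(P')=F$.

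For a $G$-submodule $Q\subset P\oplus P'$, the group $W_Q=\pi^{-1}(Q)$ is a
unit module. We have
\[
W_{P'}=\Ker(W\to P)=U,\qquad W_P=\Ker(W\to P')=U'.
\]
If $Q\subset Q^+$ and $\varphi(Q)=F$, then $\pi$ induces an isomorphism of
$G$-modules
\begin{equation}\label{eq7}
W_{Q^+}/W_Q\simeq Q^+/Q.
\end{equation}
Indeed, the map is injective by definition.
Given $q^+\in Q^+$, choose $q\in Q$ with $\varphi(q)=\varphi(q^+)$.
Then $q^+-q\in\pi(W)\cap Q^+=\pi(W_{Q^+})$, which proves surjectivity.

Let $I_0$ and $I_1$ be two copies of the set of conjugacy classes of subgroups
of $G$. Let $H_i$ represent the class $i$ and put $E_i=\bZ[G/H_i]$.
We can write
\[
P'=\bigoplus_{i\in I_0}A_i\otimes E_i,\qquad
P=\bigoplus_{i\in I_1}A_i\otimes E_i,
\]
where the $A_i$ are free abelian groups on which $G$ acts trivially.
The hypotheses of Proposition \ref{prop3-1} hold, with $Q(A^0)=P'$ and
$Q(A^1)=P$.
Here $s=|G|$ and $\Sigma=2\sigma_1(G)$.
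Since $|G|\geq 2$ and $\sigma_2(G)\geq|G|^2+1$, we have
\[
c=2\sigma_2(G)+3|G|+2\leq4\sigma_2(G),\qquad\text{so}\qquad 2c\Sigma\leq N(G).
\]

Take a sequence of systems as in Proposition \ref{prop3-1}.
For each term $B$, the group $Q(B)$ is a $G$-submodule of $P\oplus P'$ of rank
$w(B)\leq w+N(G)$. We may therefore form the variety
\[
X_B=X(W_{Q(B)})\times\bA^{\,w+N(G)-w(B)}.
\]
Let $B\subset B^+$ be two adjacent terms, in either order.
Each $B_i^+/B_i$ is free, so
\[
Q(B^+)/Q(B)\simeq\bigoplus_{i\in I}(B_i^+/B_i)\otimes\bZ[G/H_i]
\]
is a permutation lattice of rank $w(B^+)-w(B)$.
As $B$ is generating, \eqref{eq7} and Lemma \ref{lem2-2} give
$X_{B^+}\approx X_B$. Running through the sequence, we find that
\[
X\times\bA^{N(G)}=X_{A^0}\approx X_{A^1}=X'\times\bA^{N(G)}.
\]
The last assertion of the theorem is the case $X=T$, $X'=\bG_m^{\dim T}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
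We first show that (b) implies (a).
It is enough to prove that
\begin{equation}\label{eq8}
\rk M\leq|G|\cdot\rk M^G
\end{equation}
for a coflabby lattice $M$ over a solvable group $G$, because a lattice and its
dual have invariants of the same rank.
We argue by induction on $|G|$.
Let $G_1$ be a normal subgroup of prime index $p$, and put $\Gamma=G/G_1$ and
$M_1=M^{G_1}$.
By induction $\rk M\leq|G_1|\rk M_1$.
By inflation, $H^1(\Gamma,M_1)$ embeds in $H^1(G,M)=0$.
Let $a=\rk M^G$.
The quotient $M_1/M^G$ is a projective $\bZ[\zeta_p]$-module, say of rank $b$.
The connecting homomorphism embeds
$H^1(\Gamma,M_1/M^G)\simeq(\bZ/p\bZ)^b$ in
$H^2(\Gamma,M^G)\simeq(\bZ/p\bZ)^a$.
Hence $b\leq a$ and $\rk M_1=a+(p-1)b\leq pa$. This proves \eqref{eq8}.

Now let $S\subset T$ be a quasi-trivial subtorus of dimension $r\geq N(G)$.
Lemma \ref{lem2-2} gives $T\approx(T/S)\times\bA^r$.
Hence $T\approx T_1\times\bA^{N(G)}$, where
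$T_1=(T/S)\times\bG_m^{r-N(G)}$ splits over $L$.
Likewise $T'\approx T_1'\times\bA^{N(G)}$.
If $T$ and $T'$ have the same dimension and the same flabby class, then $T_1$
and $T_1'$ have the same dimension and are stably birationally $k$-equivalent
by Theorem \ref{th2-1}.
Theorem \ref{mainth} then gives $T\approx T'$.
The converse follows from Theorem \ref{th2-1}.
For the last assertion take $T'=\bG_m^{\dim T}$, which satisfies (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The isogeny class of $T$ is determined by the multiplicities of the simple
$\bQ[G]$-modules in $\widehat{T}\otimes\bQ$, and the multiplicity of the
trivial module is the $k$-rank.
Let $h$ be the number of simple $\bQ[G]$-modules.
There are $O(d^{h-1})$ isogeny classes of dimension at most $d$ and of $k$-rank
less than $N(G)$.
In all other classes, every stably $k$-rational torus is $k$-rational by
Corollary \ref{cor1}.

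On the other hand, $G$ has exactly $h$ conjugacy classes of cyclic subgroups
$H$, and the characters of the corresponding modules $\bQ[G/H]$ are linearly
independent (see \cite[Section 13.1]{Ser77}).
So for some $\delta>0$, products of the $k$-rational tori $R_{L^H/k}(\bG_m)$
occupy at least $\delta d^h$ isogeny classes of dimension at most $d$.
\end{proof}

\begin{remark}
Let $G=D_n$. For each divisor $e$ of $n$ there is one group of rotations of
index $2e$, and there are at most two conjugacy classes of subgroups of index
$e$ which contain a reflection.
Hence $\sigma_1(D_n)\leq4\sum_{e\mid n}e$ and
$\sigma_2(D_n)\leq6\sum_{e\mid n}e^2<10n^2$, so that
\[
N(D_n)\leq640\,n^2\sum_{e\mid n}e.
\]
By Corollary \ref{cor1} (b), every torus of dimension at least $2nN(D_n)$ whose
character lattice is a stably permutation $D_n$-lattice is $k$-rational.
Dihedral lattices which are stably permutation and not permutation occur in
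\cite{BCTSSD85} and \cite[Corollary 3.2]{HY24}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix: quasi-split groups and finite group actions on tori}
\label{seApp}

For a quasi-split reductive group, the root subgroups provide the variables
required by Theorem \ref{mainth}.
Note that over a finite field every connected reductive group is quasi-split.

\begin{corollary}\label{cor4-1}
Let $L/k$ be a finite Galois extension with group $G$.
Let $\mathbf{H}$ and $\mathbf{H}'$ be connected quasi-split reductive
$k$-groups of the same dimension which split over $L$ and have at least $N(G)$
roots each.
If they are stably birationally $k$-equivalent, then
$\mathbf{H}\approx\mathbf{H}'$.
Moreover, up to isomorphism, all but finitely many stably $k$-rational
quasi-split semisimple $k$-groups which split over $L$ are $k$-rational.
\end{corollary}
\begin{proof}
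Let $T$ be a maximal $k$-torus of a Borel $k$-subgroup of $\mathbf{H}$, and let
$\rho$ be the number of roots. The torus $T$ splits over $L$.
The unipotent radicals of this Borel subgroup and of its opposite are affine
spaces as $k$-varieties (see \cite[Section 21]{Bor91}).
The open Bruhat cell therefore gives $\mathbf{H}\approx T\times\bG_m^\rho$.
If $\rho\geq N(G)$, this torus satisfies condition (a) of Corollary \ref{cor1}.
Together with Theorem \ref{th2-1}, that corollary proves the first assertion,
and it shows that $\mathbf{H}$ is $k$-rational if it is stably $k$-rational.

A quasi-split semisimple group which splits over $L$ is determined by its based
root datum together with the action of $G$.
Only finitely many of these have fewer than $N(G)$ roots.
\end{proof}

Finally we give the equivariant form of the theorem.
Let $k_0$ be a field.
An action of a finite group $G$ on a $k_0$-variety $S$ is \emph{linearizable}
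if $S$ is $G$-equivariantly birational to a linear representation of $G$.
It is \emph{stably linearizable} if the action on $S\times\bA^a$ is
linearizable for some $a$.
Here and below, $G$ acts trivially on the added affine space.

\begin{corollary}\label{cor4-2}
Let $S$ and $S'$ be two copies of $\bG_{m,k_0}^d$ on which a finite group $G$
acts faithfully by automorphisms of $k_0$-varieties.
Put $N'=N(G)+|G|$.\\
{\rm (i)} If $S\times\bA^a$ and $S'\times\bA^a$ are $G$-equivariantly
birational for some $a$, then so are $S\times\bA^{N'}$ and
$S'\times\bA^{N'}$.\\
{\rm (ii)} If the action on $S$ is stably linearizable, then the action on
$S\times\bA^{N'}$ is linearizable.
\end{corollary}
\begin{proof}
Let $L=k_0(x_g\mid g\in G)$ be the function field of the regular
representation, and put $k=L^G$ and $N=N(G)$.
With the diagonal action of $G$, the group $U=\mathcal{O}(S_L)^\times$ is a
unit module, and $X=X(U)$ has function field $L(S)^G$.
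Define $X'$ from $S'$ in the same way.
Since $G$ acts faithfully on $k_0(S)$, Galois descent gives an invariant basis
$u_1,\ldots,u_{|G|}$ of $\bigoplus_g k_0(S)x_g$. Thus
\[
L(S)(t_1,\ldots,t_N)=k_0(S)(u_1,\ldots,u_{|G|},t_1,\ldots,t_N)
\]
is $G$-isomorphic to the function field of $S\times\bA^{N'}$, and similarly for
$S'$.

In case (i), $X$ and $X'$ are stably birationally $k$-equivalent.
Theorem \ref{mainth} and base change to $L$ give a $G$-isomorphism
$L(S)(t_1,\ldots,t_N)\simeq L(S')(t_1,\ldots,t_N)$, as required.

In case (ii), $X$ is stably $k$-rational, because $L(V)^G$ is $k$-rational for
every linear representation $V$, again by Galois descent.
Theorem \ref{mainth} gives
$L(S)(t_1,\ldots,t_N)\simeq L(v_1,\ldots,v_{d+N})$ with invariant variables
$v_i$.
The right-hand side is the function field of the sum of the regular
representation and a trivial representation.
\end{proof}

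\begin{thebibliography}{BCTSSD85}
\bibitem[Bas64]{Bas64}
H. Bass, {\it $K$-theory and stable algebra},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{22} (1964) 5--60.
\bibitem[BCTSSD85]{BCTSSD85}
A. Beauville, J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, P. Swinnerton-Dyer,
{\it Vari\'et\'es stablement rationnelles non rationnelles},
Ann. of Math. (2) \textbf{121} (1985) 283--318.
\bibitem[Bor91]{Bor91}
A. Borel, {\it Linear algebraic groups}, second edition,
Grad. Texts in Math. 126, Springer, New York, 1991.
\bibitem[Che54]{Che54}
C. Chevalley, {\it On algebraic group varieties},
J. Math. Soc. Japan \textbf{6} (1954) 303--324.
\bibitem[CTS77]{CTS77}
J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc,
{\it La R-\'equivalence sur les tores},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977) 175--229.
\bibitem[DW04]{DW04}
M. van Dijk, D. Woodruff,
{\it Asymptotically optimal communication for torus-based cryptography},
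CRYPTO 2004, Lecture Notes in Comput. Sci. 3152, Springer, 2004, 157--178.
\bibitem[EE73]{EE73}
D. Eisenbud, E. G. Evans,
{\it Generating modules efficiently: theorems from algebraic $K$-theory},
J. Algebra \textbf{27} (1973) 278--305.
\bibitem[Eke91]{Eke91}
T. Ekedahl, {\it An infinite version of the Chinese remainder theorem},
Comment. Math. Univ. St. Paul. \textbf{40} (1991) 53--59.
\bibitem[End11]{End11}
S. Endo, {\it The rationality problem for norm one tori},
Nagoya Math. J. \textbf{202} (2011) 83--106.
\bibitem[EM73]{EM73}
S. Endo, T. Miyata, {\it Invariants of finite abelian groups},
J. Math. Soc. Japan \textbf{25} (1973) 7--26.
\bibitem[EM75]{EM75}
S. Endo, T. Miyata,
{\it On a classification of the function fields of algebraic tori},
Nagoya Math. J. \textbf{56} (1975) 85--104.
\bibitem[FvG16]{FvG16}
M. Florence, M. van Garrel,
{\it A constructive approach to a conjecture by Voskresenskii},
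arXiv:1608.05942.
\bibitem[FHY26]{FHY26}
M. Florence, A. Hoshi, A. Yamasaki,
{\it Rationality problem for norm one tori of tensor products of \'etale
algebras and Hasse norm principle}, arXiv:2605.17427.
\bibitem[FR04]{FR04}
M. Fortin, C. Reutenauer,
{\it Commutative/noncommutative rank of linear matrices and subspaces of
matrices of low rank}, S\'em. Lothar. Combin. \textbf{52} (2004) Art. B52f.
\bibitem[HKO25]{HKO25}
S. Hasegawa, K. Kanai, Y. Oki,
{\it The rationality problem for multinorm one tori}, arXiv:2504.04078;
{\it II}, arXiv:2604.02848.
\bibitem[HY17]{HY17}
A. Hoshi, A. Yamasaki, {\it Rationality problem for algebraic tori},
Mem. Amer. Math. Soc. \textbf{248} (2017) no. 1176.
\bibitem[HY24]{HY24}
A. Hoshi, A. Yamasaki,
{\it Rationality problem for norm one tori for dihedral extensions},
J. Algebra \textbf{640} (2024) 368--384; arXiv:2302.06231.
\bibitem[Jon63]{Jon63}
A. Jones,
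{\it Groups with a finite number of indecomposable integral representations},
Michigan Math. J. \textbf{10} (1963) 257--261.
\bibitem[Kly88]{Kly88}
A. A. Klyachko,
{\it On the rationality of tori with cyclic splitting field} (Russian),
Arithmetic and geometry of varieties, Kuibyshev, 1988, 73--78.
\bibitem[Kun90]{Kun90}
B. E. Kunyavskii, {\it Three-dimensional algebraic tori},
Selecta Math. Soviet. \textbf{9} (1990) 1--21.
\bibitem[Kun07]{Kun07}
B. E. Kunyavskii, {\it Algebraic tori --- thirty years after},
arXiv:0712.4061.
\bibitem[Lem15]{Lem15}
N. Lemire, {\it Four-dimensional algebraic tori}, arXiv:1511.00315.
\bibitem[Len74]{Len74}
H. W. Lenstra, Jr.,
{\it Rational functions invariant under a finite abelian group},
Invent. Math. \textbf{25} (1974) 299--325.
\bibitem[Poo03]{Poo03}
B. Poonen, {\it Squarefree values of multivariable polynomials},
Duke Math. J. \textbf{118} (2003) 353--373.
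\bibitem[Rad42]{Rad42}
R. Rado, {\it A theorem on independence relations},
Quart. J. Math. Oxford Ser. \textbf{13} (1942) 83--89.
\bibitem[Ser77]{Ser77}
J.-P. Serre, {\it Linear representations of finite groups},
Grad. Texts in Math. 42, Springer, New York, 1977.
\bibitem[She04]{She04}
N. I. Shepherd-Barron, {\it Stably rational irrational varieties},
The Fano Conference, Univ. Torino, Turin, 2004, 693--700.
\bibitem[Swa69]{Swa69}
R. G. Swan, {\it Invariant rational functions and a problem of Steenrod},
Invent. Math. \textbf{7} (1969) 148--158.
\bibitem[TZ26]{TZ26}
Yu. Tschinkel, Z. Zhang,
{\it Universal torsors over quartic del Pezzo surfaces and stable
rationality}, arXiv:2608.20029.
\bibitem[Vos67]{Vos67}
V. E. Voskresenskii, {\it On two-dimensional algebraic tori. II},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{31} (1967) 711--716.
\bibitem[Vos74]{Vos74}
V. E. Voskresenskii, {\it Stable equivalence of algebraic tori},
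Math. USSR-Izv. \textbf{8} (1974) 1--7.
\bibitem[Vos98]{Vos98}
V. E. Voskresenskii, {\it Algebraic groups and their birational invariants},
Transl. Math. Monogr. 179, Amer. Math. Soc., Providence, RI, 1998.
\end{thebibliography}
\end{document}
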